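\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\diag}{\textup{diag}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\adj}{\textup{adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A polynomial threshold in the Waring problem]{A polynomial threshold in the Waring problem
for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_1$ and $w_2$ be non-trivial words of length at most $\ell$. Larsen, Shalev and Tiep proved
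that $w_1(G)w_2(G)=G$ for every sufficiently large finite simple group $G$, with no bound on how
large $G$ has to be. We show that, for an absolute constant $C$, the equality holds (i) for $G$ of
Lie type of rank $r$ over $\F_q$ when $q^r\geq \ell^C$, (ii) for $G=A_n$ when $n\geq \ell^C$, and
(iii) for $G=A_n$ when $w_1=w_2$ and $n\geq C\ell$. The bound in (i) is best possible apart from the
value of $C$. In large rank, the proof uses an analogue of the $M$-power polynomials of Kundu and
Singh for arbitrary words.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many theorems on finite simple groups are known only for groups which are sufficiently large, and it
is then natural to ask how large. The Waring problem is a prominent example. A word $w$ defines a
map on every group $G$ by substitution, and we write $w(G)$ for its image. Larsen, Shalev and
Tiep~\cite{LST} proved that, given non-trivial words $w_1$ and $w_2$, we have $w_1(G)w_2(G)=G$ for
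all but finitely many non-abelian finite simple groups $G$. Their theorem does not say how the
exceptions depend on the words. Our question is the following: in a given group $G$, how long can
the words be before the equality fails? It certainly fails when both words are laws of $G$. We prove
that, in groups of Lie type, it holds for all words whose length is at most a fixed power of the
length of the shortest law. The problem and the results are stated precisely in
Section~\ref{main-problem}. We first describe the earlier work.

\subsection{Motivation}
Shalev~\cite{Sh} proved that three values of a non-trivial word suffice in large finite simple
groups. Larsen and Shalev~\cite{LS1,LS2} reduced three to two for alternating groups and for groups
of bounded rank, and the remaining groups were settled in~\cite{LST}. Guralnick and Tiep~\cite{GT}
pointed out that this last theorem comes with no explicit bound, and supplied one for powers:
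$x^ay^b$ is surjective on simple groups of order at least $M^{8M^2}$, where $M=\max(a,b)$. Further
results for powers are in~\cite{GLOST}. These proofs use elements of order prime to the exponents,
a device which is not available for other words. For arbitrary words we know of no earlier bound.

A limit to what can be proved comes from the study of short laws. For groups of Lie type we refer to
Hadad~\cite{Ha} and to Bradford and Thom~\cite{BrT}. The group $A_n$ has laws of quasi-polynomial
length (Kozma and Thom~\cite{KT}), while the best lower bound known to us is linear in $n$
(Buskin~\cite{Bu}).

Also related is the work of Kundu and Singh~\cite{KS} on $M^{th}$ powers in $\GL(n,q)$. They
show that a regular semisimple element is an $M^{th}$ power exactly when each irreducible factor of
its characteristic polynomial is what they call an $M$-power polynomial. They count these
polynomials by taking $M^{th}$ powers in $\F_{q^d}$ and removing the ones which lie in a proper
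subfield. Thus a question on the image of a word map becomes a question on polynomials, to be
answered one factor at a time. In large rank, our construction for an arbitrary word is similar. The group $\F_{q^d}^*$ is
replaced by $\SL(3,q^d)$ and $\SL(4,q^d)$, and the subfields are avoided by means of resultants.
Subgroups over extension fields were also the source of word values in~\cite{LS1,LST}. What we gain
is that the degrees of the factors can be prescribed, at a cost which is polynomial in the length of
the word.

With this freedom, the character estimates of~\cite{LST} can be replaced by linear algebra.
Factorisations of a matrix with prescribed characteristic polynomials go back to Sourour~\cite{So}
and Lev~\cite{Le}. Nielsen treated the case in which one polynomial has a linear factor (see the
account in~\cite{LWZ}), and Breaz~\cite{Br} used an additive analogue for sums of powers. We need a
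version with no linear factor, and prove it in full. The passage from a Levi subgroup to the whole
group is the method of Ellers and Gordeev~\cite{EG}. It is applied to Thompson's conjecture
in~\cite{EG,LWZ}, and to word maps over infinite fields in~\cite{HLS}.

\subsection{Organisation of the paper}
Section~\ref{prelim} recalls the tools and states the main result, Theorem~\ref{main}. In
Section~\ref{w-polynomials} we define $w$-polynomials and construct them, and in
Section~\ref{products} we factorise matrices. The groups of Lie type then fall into two cases. When
the rank $r$ is large, Theorem~\ref{large-rank} allows words of length up to $q^{r/30}$, for every
$q$. When the rank is bounded, Theorem~\ref{large-q} allows length up to a constant times $q^{1/4}$.
The alternating groups are treated in Theorems~\ref{alt-two} and~\ref{alt-one}, where we follow the
plan of~\cite{LS1} and use its theorem on squares of conjugacy classes. In Section~\ref{threshold} we
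show that the bound for groups of Lie type has the right order. We do not compute the constant $C$,
and for alternating groups we do not claim that our bounds are optimal.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word maps and the Gauss decomposition}\label{prelim}

Throughout, $\ell\geq 2$ is an integer and $w,w_1,w_2$ are non-trivial words of length at most
$\ell$, in any number of letters. The constants $c_1,c_2,\ldots$ and those implied by $O(\cdot)$ are
positive and absolute unless we say otherwise. The characteristic polynomial of a matrix $A$ is
denoted by $\chi_A$.

\subsection{Word maps}
The set $w(G)$ contains $1$, is stable under automorphisms of $G$, and maps onto $w(G/Z)$ for every
normal subgroup $Z$. By a theorem of Borel~\cite{Bo}, the word map of $w$ on a connected semisimple
group over an algebraically closed field is dominant. We combine this with the following elementary
fact: a non-zero polynomial over $\bar\F_Q$, of degree less than $Q$ in each variable, does not
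vanish at all $\F_Q$-points.

For $s\leq 4$, every element of $\SL_s$ over a field is a product of a bounded number of elementary
matrices. Hence there are an absolute constant $N$ and polynomial maps $\pi_s$ from an affine space
to $\SL_s$, defined over $\mathbb Z$ and surjective over every field, such that $\pi_s(0)=1$ and the
entries of $\pi_s(z)^{\pm1}$ have degree at most $N$. Substituting an independent copy of $\pi_s$
for each letter of $w$, we get the {\bf generic value} $W_s(z)$. Its entries are polynomials of
degree at most $N\ell$. Its values at $\F_Q$-points lie in $w(\SL(s,Q))$, and its values at
$\bar\F_Q$-points are dense in $\SL_s$.

\subsection{The Gauss decomposition}
Let $\mathbf G$ be a simple, simply connected algebraic group of rank $r$ with a Steinberg
endomorphism $F$. Let $G$ be a quasisimple quotient of $\mathbf G^F$ by a central subgroup. We call
$r$ the {\bf rank} of $G$, and $q$ is the usual field parameter, as in $\textup{SU}(n,q)$ and
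${}^2B_2(q)$. Let $U^+H$ and $U^-H$ be opposite Borel subgroups of $G$, where $U^\pm$ are the
unipotent radicals and $H$ comes from a maximally split torus.

\begin{theorem}[Ellers and Gordeev; see~\cite{EG,CEG}]\label{gauss}
Let $g\in G$ be non-central and let $h\in H$. Then $g$ is conjugate in $G$ to an element of
$U^-hU^+$.
\end{theorem}
\noindent It will be used together with the next observation.
\begin{lemma}\label{fpf}
Suppose that $b$ normalises a finite group $R$ and centralises no non-trivial element of $R$. Then
every element of $Rb=bR$ is conjugate to $b$ under $R$.
\end{lemma}
\begin{proof}
The map $\rho\mapsto\rho b\rho^{-1}b^{-1}$ from $R$ to $R$ is injective, and hence surjective.
\end{proof}

\subsection{The main problem}\label{main-problem}
We want a condition on a finite simple group $G$, in terms of $\ell$ alone, under which the equation
$$w_1(x_1,x_2,\ldots)\,w_2(y_1,y_2,\ldots)=g$$
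has a solution in $G$ for every $g\in G$. The element $g=1$ needs no argument. Our answer is as
follows.
\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $w_1,w_2$ be non-trivial words of
length at most $\ell$, where $\ell\geq2$. Then $w_1(G)w_2(G)=G$ in each of these cases:
\begin{enumerate}
\item $G$ is a finite simple group of Lie type of rank $r$ over $\F_q$, and $q^r\geq\ell^C$.
\item $G=A_n$ and $n\geq\ell^C$.
\item $G=A_n$, $w_1=w_2$ and $n\geq C\ell$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{$w$-polynomials}\label{w-polynomials}

Let $K=\F_k$, where $k$ is $q$ or $q^2$. The second choice is needed for the unitary groups.
\begin{definition}[$w$-polynomial]
A monic polynomial $f\in K[x]$ of degree $m$ is a {\bf $w$-polynomial} if $f=\chi_A$ for some
$A\in w(\SL(m,K))$. It is {\bf asymmetric} if $\alpha^{q^j}\beta\neq1$ for all $j\geq0$ and all
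roots $\alpha,\beta$ of $f$, equal or not.
\end{definition}
\begin{example}
Let $w=x^M$ and let $f$ be irreducible of degree $d$. If $\chi_{X^M}=f$, then $X$ lies in the field
$K[X^M]$. So $f$ is a $w$-polynomial if and only if it has a root $\beta^M$ with $\beta\in\F_{k^d}$
of norm one over $K$. Apart from the condition on the norm, these are the $M$-power polynomials
of~\cite{KS}. For a commutator word the abelian group $\F_{k^d}^*$ gives only the value $1$, and
larger blocks are needed.
\end{example}
\noindent As for powers, separable polynomials can be handled one factor at a time.
\begin{lemma}\label{factorwise}
A product of $w$-polynomials is a $w$-polynomial. If $f$ is a separable $w$-polynomial of degree
$m$, then every matrix over $K$ with characteristic polynomial $f$ lies in $w(\SL(m,K))$.
\end{lemma}
\begin{proof}
For the first statement take block diagonal matrices. For the second, the matrices in question form
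one conjugacy class of $\GL(m,K)$, and $w(\SL(m,K))$ is stable under conjugation by $\GL(m,K)$.
\end{proof}

\subsection{$w$-polynomials of large degree}
\begin{lemma}\label{block}
Let $s\in\{3,4\}$, $d\geq1$ and $Q=k^d$. Let $S\subset\bar\F_q$ be a finite set which is stable
under $\gamma\mapsto\gamma^q$. If $Q>c_1\ell(\sqrt Q+|S|)$, for a suitable constant $c_1$, then
there is a separable, asymmetric $w$-polynomial of degree $sd$ with no root in $S$.
\end{lemma}
\begin{proof}
Write $Q=q^e$. Let $\chi$ be the characteristic polynomial of an element of $\SL_s(\bar\F_q)$, with
roots $\alpha_1,\ldots,\alpha_s$. Let $\chi^{(j)}$ and $\chi^-$ be the monic polynomials with roots
$\alpha_i^{q^j}$ and $\alpha_i^{-1}$ respectively. The coefficients of $\chi^{(j)}$ are the
$q^j$-th powers of those of $\chi$. The coefficients of $\chi^-$ are those of $\chi$, up to order
and sign. Consider
$$\Delta=\textup{disc}(\chi)\prod_{1\leq j\leq e/2}\textup{Res}(\chi,\chi^{(j)})
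\prod_{0\leq j\leq e/2}\textup{Res}(\chi^-,\chi^{(j)})\prod_{\gamma\in S}\chi(\gamma).$$
This is a polynomial of degree $O(\sqrt Q+|S|)$ in the coefficients of $\chi$.

We claim that $\Delta$ is not identically zero. The resultants are products of terms
$\alpha_i^{\pm1}-\alpha_l^{q^j}$. The exponent vector of $\alpha_i^{\pm1}\alpha_l^{-q^j}$ is
non-zero and has at most two non-zero entries. As $s\geq3$, it is not a multiple of $(1,\ldots,1)$.
So none of these terms vanishes identically on the torus $\alpha_1\cdots\alpha_s=1$. The same is
true of the discriminant and of each $\chi(\gamma)$. The torus is irreducible, and the claim follows.

Evaluating $\Delta$ at the generic value $W_s(z)$, we get a non-zero polynomial in $z$ of degree at
most $c_1\ell(\sqrt Q+|S|)<Q$. Hence there is $A\in w(\SL(s,Q))$ such that $\Delta\neq0$ for
$\chi=\chi_A$. Now $\chi\in\F_Q[x]$, so $\chi^{(j)}$ depends only on $j$ modulo $e$. Applying powers
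of the Frobenius map, and exchanging $j$ with $e-j$ when necessary, we see that
$\chi^{(0)},\ldots,\chi^{(e-1)}$ are separable and pairwise coprime. We also see that they have no
root in $S$, and that no two roots of their product, equal or not, have product $1$.

Restriction of scalars embeds $\SL(s,Q)$ in $\SL(sd,K)$. The characteristic polynomial of the image
of $A$ is the product of the $\chi^{(j)}$ with $0\leq j<e$ and $j$ divisible by $e/d$. It has all
the required properties.
\end{proof}

\begin{proposition}\label{two-factors}
There is an absolute constant $m_0$ such that the following holds for $m\geq m_0$ and
$\ell\leq k^{m/29}$. If $m=n_1+n_2$ with $n_1,n_2\geq m/2-1$, then there are $w$-polynomials
$f_1,f_2$ of degrees $n_1,n_2$ such that $f_1f_2$ is separable and asymmetric.
\end{proposition}
\begin{proof}
Choose $d_i'\equiv n_i \pmod 3$ with $n_i/7-3<d_i'\leq n_i/7$, and write $n_i=3d_i+4d_i'$. Then
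$d_i$ and $d_i'$ are at least $m/14-4$. We apply Lemma~\ref{block} four times, to get polynomials of
degrees $3d_1,4d_1',3d_2,4d_2'$. At each step, $S$ consists of the elements $\alpha^{\pm q^j}$,
where $j\geq0$ and $\alpha$ is a root of a polynomial chosen earlier. Thus $|S|\leq4m$. The lemma
applies because
$$\sqrt Q\geq k^{m/28-2}>\max(4m,\,2c_1\ell)$$
when $m_0$ is large. By the choice of $S$, the product of the four polynomials is separable and
asymmetric. We multiply them in pairs to get $f_1$ and $f_2$.
\end{proof}

\subsection{$w$-polynomials of degree two}
Here we obtain word values in $\SL(2,q)$ from points on a curve, as in~\cite{LS1}, keeping track of
the degree of the curve.
\begin{lemma}\label{curve}
Let $q>N\ell$. There is a non-constant $\tau\in\F_q[t]$ of degree at most $N\ell$, with $\tau(0)=2$,
such that $\tau(t)$ is the trace of an element of $w(\SL(2,Q))$ for every power $Q$ of $q$ and every
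$t\in\F_Q$. The polynomial $y^2-\tau(t)y+1$ is absolutely irreducible.
\end{lemma}
\begin{proof}
The polynomial $\tr\,W_2(z)-2$ is non-zero and has degree less than $q$. Choose an $\F_q$-point $z$
at which it does not vanish, and put $\tau(t)=\tr\,W_2(tz)$. If $y^2-\tau y+1$ were reducible over
$\bar\F_q$, its roots would be units of $\bar\F_q[t]$, and $\tau$ would be constant.
\end{proof}

\begin{proposition}\label{split}
Let $\Lambda$ be the set of $\lambda\in\F_q^*$ such that
$\diag(\lambda,\lambda^{-1})\in w(\SL(2,q))$. If $q\geq c_2\ell^4$, for a suitable constant $c_2$,
then $|\Lambda|\geq q/(4N\ell)$.
\end{proposition}
\begin{proof}
By the Weil bound for absolutely irreducible plane curves, the curve $y^2-\tau(t)y+1=0$ has
$q+O(\ell^2\sqrt q)\geq q/2$ points over $\F_q$. Each value of $y$ occurs for at most $N\ell$ values
of $t$. Each value other than $\pm1$ lies in $\Lambda$, by Lemma~\ref{factorwise}.
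\end{proof}
\noindent For the alternating groups we have to control the order of the eigenvalue too.
\begin{proposition}\label{order}
Let $Q\geq c_3\ell^{10}$ be a power of $9$, for a suitable constant $c_3$. There is a divisor
$d\leq N\ell$ of $Q-1$ with the following property. For every divisor $e$ of $(Q-1)/d$ with
$e\geq(Q-1)/(N\ell)^2$, the set $w(\SL(2,Q))$ contains $\diag(\lambda,\lambda^{-1})$ for some
$\lambda\in\F_Q^*$ of order $e$.
\end{proposition}
\begin{proof}
Take $\tau$ from Lemma~\ref{curve} over the field with $\sqrt Q$ elements. Let
$\mathcal K=\F_Q(t,y)$ be the function field of $y^2-\tau y+1=0$. It has genus $O(\ell)$, and $y$ is
a non-constant function of degree at most $N\ell$. The zeros and poles of $y$ lie above $t=\infty$.
Let $\mathcal P$ be the set of places of degree one which do not lie above $t=\infty$, so that
$|\mathcal P|=Q+O(\ell\sqrt Q)$. The curve is a double cover of the line, defined over
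$\F_{\sqrt Q}$. Hence there is $P_0\in\mathcal P$ above $t=0$, and $y(P_0)=1$.

The divisors $j$ of $Q-1$ for which $y$ is a $j^{th}$ power in $\bar\F_Q\mathcal K$ are closed under
least common multiples. Let $d$ be the largest one. Then $d\leq N\ell$. By Hilbert's Theorem 90,
$y=c\mu^d$ with $c\in\F_Q^*$ and $\mu\in\mathcal K$. Evaluating at $P_0$ shows that $c$ is a
$d^{th}$ power. So $\psi(y(P))=1$ for all $P\in\mathcal P$ when $\psi$ is a character of $\F_Q^*$ of
order dividing $d$. For every other character $\psi$, the Weil bound for multiplicative character
sums on a curve gives $\sum_{P\in\mathcal P}\psi(y(P))=O(\ell\sqrt Q)$.

Let $\Gamma\leq\F_Q^*$ have order dividing $(Q-1)/d$. Summing over the characters which are trivial
on $\Gamma$, we get
$$\#\{P\in\mathcal P\mid y(P)\in\Gamma\}=\frac{|\Gamma|\,d\,|\mathcal P|}{Q-1}+O(\ell\sqrt Q).$$
By M\"obius inversion, the number of $P$ for which $y(P)$ has order exactly $e$ is
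$$\frac{\varphi(e)\,d\,|\mathcal P|}{Q-1}+O\big(2^{\omega(e)}\ell\sqrt Q\big),$$
where $\varphi$ is Euler's function and $\omega(e)$ is the number of primes dividing $e$. Since
$2^{\omega(e)}/\varphi(e)=O(e^{-3/4})$, the ratio of the error to the main term is
$O(\ell^{5/2}Q^{-1/4})$. So such a $P$ exists when $c_3$ is large. As $e>2$,
Lemma~\ref{factorwise} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products with prescribed characteristic polynomials}\label{products}

In this section $K$ is any finite field, with $k$ elements. A column $u\in K^a$ is {\bf cyclic} for
a matrix $D$ if no proper $D$-invariant subspace contains $u$. If $D$ is invertible, then $D$ and
$D^{-1}$ have the same cyclic vectors, and $Du$ is cyclic whenever $u$ is. We begin with a standard
fact, known in control theory as pole placement.
\begin{lemma}\label{pole}
Let $u$ be cyclic for the $a\times a$ matrix $D$. As $\phi$ runs over rows and $c$ over $K$,
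\begin{enumerate}
\item the characteristic polynomial of $D+u\phi$ runs over all monic polynomials of degree $a$,
\item the characteristic polynomial of $\left(\begin{smallmatrix}D&u\\ \phi&c\end{smallmatrix}\right)$
runs over all monic polynomials of degree $a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p_\phi=\phi\,\adj(x-D)\,u=\chi_D\sum_{i\geq0}\phi D^iu\,x^{-i-1}$. The two polynomials are
$\chi_D-p_\phi$ and $(x-c)\chi_D-p_\phi$. As $u$ is cyclic, the linear map $\phi\mapsto p_\phi$ is
injective. So it is onto the polynomials of degree less than $a$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $D\in\GL(a,K)$, let $0\neq u\in K^a$, and let $f$ be monic of degree $a$ with $f(0)\neq0$. Then
there is $Y\in\GL(a,K)$ such that $\chi_Y=f$ and $u$ is cyclic for $DY$.
\end{lemma}
\begin{proof}
Put $e_1=D^{-1}u$. We extend $e_1$ to a basis in which all leading principal minors of $D$ are
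non-zero. To do so, choose a hyperplane containing neither $e_1$ nor $De_1$, and apply induction to
the Schur complement acting on this hyperplane. In this basis $D=D'D''$, with $D'$ lower triangular
and $D''$ upper triangular. Let $\sigma$ be the permutation matrix
$e_1\mapsto e_2\mapsto\cdots\mapsto e_a\mapsto e_1$, and put $E_1=D'\sigma^{-1}$ and
$E_2=\sigma D''$. Then $D=E_1E_2$, and
\begin{align*}
E_2e_j&\in K^*e_{j+1}+\langle e_2,\ldots,e_j\rangle\quad(j<a),\\
E_1e_1\in K^*e_a,\qquad E_1e_j&\in K^*e_{j-1}+\langle e_j,\ldots,e_a\rangle\quad(j\geq2).
\end{align*}
So $e_1$ is cyclic for both $E_1$ and $E_2$.

By Lemma~\ref{pole}, there is a row $\phi$ such that $Y=E_1^{-1}+e_1\phi$ has characteristic
polynomial $f$. The vector $u=De_1$ is cyclic for $DE_2D^{-1}=DE_1^{-1}$. This matrix and
$DY=DE_1^{-1}+u\phi$ have the same invariant subspaces containing $u$. The result follows.
\end{proof}

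\begin{lemma}\label{normal-form}
Let $m=a+1+b$ with $a\geq2$ and $b\geq1$. Every non-scalar $A\in\GL(m,K)$ is conjugate to a product
of block matrices
\begin{equation}\label{ldu}
X^-DX^+=\begin{pmatrix}I&0&0\\ *&1&0\\ *&v&I\end{pmatrix}
\begin{pmatrix}D_1&0&0\\0&\delta&0\\0&0&D_3\end{pmatrix}
\begin{pmatrix}I&u&*\\0&1&*\\0&0&I\end{pmatrix}
\end{equation}
with blocks of sizes $a,1,b$, in which the columns $u$ and $v$ are non-zero.
\end{lemma}
\begin{proof}
Let $V=K^m$. Choose $e\in V$ such that $e$ and $A^{-1}e$ are independent, and a subspace $V_1$ of
dimension $a$ which meets their span trivially. Denote images in $\bar V=V/Ke$ by bars. Then
$\overline{V_1}$ and $\overline{AV_1}$ have dimension $a$, and $\overline{Ae}\neq0$.

The linear forms on $\bar V$ which vanish on $\overline{Ae}$, on $\overline{V_1}$ or on
$\overline{AV_1}$ make up a proportion less than $k^{-1}+2k^{-a}\leq1$. So some hyperplane $\Pi$
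contains none of the three. Choose a common complement in $\Pi$ to $\overline{V_1}\cap\Pi$ and
$\overline{AV_1}\cap\Pi$; two subspaces of equal dimension always have one. Let $W$ be its inverse
image in $V$. Then
$$V=V_1\oplus W=AV_1\oplus W,\qquad e\in W,\qquad Ae\notin W.$$
Hence $J=W\cap A(V_1+Ke)$ is a line. We have $J\neq Ke$, because $A^{-1}e\notin V_1+Ke$. Let $V_3$
be a hyperplane of $W$ containing neither $e$ nor $J$.

Write $A$ in blocks with respect to $V=V_1\oplus Ke\oplus V_3$. Its leading principal submatrices of
sizes $a$ and $a+1$ are invertible, since $AV_1\cap W=0$ and $A(V_1+Ke)\cap V_3=0$. So $A$ has the
form~\eqref{ldu}. The $V_1$-component of $Ae$ is $D_1u$, so $u\neq0$. Finally, $A(e-u)=\delta(e+v)$
spans $J$, so $v\neq0$.
\end{proof}

\begin{proposition}\label{factorisation}
Let $m=a+1+b$ with $a\geq2$ and $b\geq1$. Let $f_1,f_2,g_1,g_2\in K[x]$ be monic of degrees
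$a,\ b+1,\ a+1,\ b$, and suppose that the roots of each one have product $1$. Then every non-scalar
$A\in\SL(m,K)$ can be written as $A=B_1B_2$ with $\chi_{B_1}=f_1f_2$ and $\chi_{B_2}=g_1g_2$.
\end{proposition}
\begin{proof}
We may assume that $A$ is the product~\eqref{ldu}. We take
$$B_1=X^-Y,\qquad B_2=Y^{-1}DX^+,\qquad
Y=\begin{pmatrix}Y_1&0&0\\ \phi&\eta&\psi\\0&0&Y_3\end{pmatrix},$$
for an invertible $Y$ which is to be chosen. The matrix $B_1$ is block lower triangular for the
partition $(a,b+1)$. Its diagonal blocks are $Y_1$ and
$\left(\begin{smallmatrix}1&0\\v&I\end{smallmatrix}\right)
\left(\begin{smallmatrix}\eta&\psi\\0&Y_3\end{smallmatrix}\right)$. Reversing the two factors shows
that the second block is conjugate to
$$T_1=\begin{pmatrix}\eta+\psi v&\psi\\Y_3v&Y_3\end{pmatrix}.$$
The matrix $B_2$ is block upper triangular for the partition $(a+1,b)$. Its diagonal blocks are
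$$T_2=\begin{pmatrix}E&Eu\\ \phi'&\phi'u+\delta/\eta\end{pmatrix}\quad\text{and}\quad Y_3^{-1}D_3,$$
where $E=Y_1^{-1}D_1$ and $\phi'=-\eta^{-1}\phi E$.

By Lemma~\ref{cyclic}, we can choose $Y_1$ with $\chi_{Y_1}=f_1$ such that $u$ is cyclic for
$D_1^{-1}Y_1=E^{-1}$. By the same lemma, we can choose $Z$ with $\chi_{Z^{-1}}=g_2$ such that $v$ is
cyclic for $D_3Z$. Put $Y_3=D_3Z$, so that $Y_3^{-1}D_3=Z^{-1}$. Since $Y_3v$ is cyclic for $Y_3$,
Lemma~\ref{pole} gives $\psi$ and $\eta$ with $\chi_{T_1}=f_2$. Here $\eta\neq0$, as
$\eta\det Y_3=\det T_1=1$. Thus $\chi_{B_1}=f_1f_2$, whatever $\phi$ may be.

Comparing determinants in $A=B_1B_2$ gives $(\delta/\eta)\det E=\det T_2=1$. Since $Eu$ is cyclic
for $E$, Lemma~\ref{pole} gives a row $\phi''$ and a scalar $c$ such that
$\left(\begin{smallmatrix}E&Eu\\ \phi''&c\end{smallmatrix}\right)$ has characteristic polynomial
$g_1$. The determinant of this matrix is $(c-\phi''u)\det E=1$, and hence $c=\phi''u+\delta/\eta$.
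We choose $\phi$ so that $\phi'=\phi''$. Then $\chi_{T_2}=g_1$, as required.
\end{proof}
\noindent We now return to $K=\F_k$ with $k=q$ or $q^2$, and insert $w$-polynomials.
\begin{corollary}\label{linear}
Let $m\geq\max(m_0,5)$ and $\ell\leq k^{m/29}$. Every non-scalar $A\in\SL(m,K)$ is a product
$B_1B_2$, where $B_i\in w_i(\SL(m,K))$ and $\chi_{B_i}$ is asymmetric.
\end{corollary}
\begin{proof}
Take $a=\lfloor(m-1)/2\rfloor$ and $b=m-1-a$. Proposition~\ref{two-factors} gives
$w_1$-polynomials $f_1,f_2$ of degrees $a,b+1$ and $w_2$-polynomials $g_1,g_2$ of degrees $a+1,b$,
such that $f_1f_2$ and $g_1g_2$ are separable and asymmetric. Apply
Proposition~\ref{factorisation} and Lemma~\ref{factorwise}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical groups when the rank is large}

Let $G$ be one of the groups $\Sp(V)$, $\textup{SU}(V)$ or $\Omega(V)$. We exclude orthogonal
groups of odd dimension in characteristic $2$, as they are isomorphic to symplectic groups. The
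space $V$ is defined over $K=\F_k$, where $k=q^2$ in the unitary case and $k=q$ otherwise. Write
\begin{equation}\label{witt}
V=E\oplus V_0\oplus E',
\end{equation}
where $E$ and $E'$ are maximal totally singular subspaces, of dimension $m$, and
$V_0=(E\oplus E')^\perp$ is anisotropic. Thus $\dim V_0\leq2$. Let $R^+$ and $R^-$ be the unipotent
radicals of the stabilisers of $E$ and $E'$. Let $L\cong\SL(m,K)$ be the subgroup of $G$ which
preserves~\eqref{witt}, is trivial on $V_0$, and has determinant one on $E$. We identify an element
of $L$ with its action on $E$. With the usual choice of Borel subgroups, $U^\pm=R^\pm(U^\pm\cap L)$.

\begin{lemma}\label{levi}
Let $m\geq8$ and let $g\in G$ be non-central. For a suitable decomposition~\eqref{witt}, we have
$g\in R^-AR^+$ with $A\in L$ non-scalar.
\end{lemma}
\begin{proof}
Conjugating $g$ amounts to changing the decomposition. If $k>2$, apply Theorem~\ref{gauss} with a
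non-scalar diagonal $h\in L$. We get $g\in R^-AR^+$ with $A\in(U^-\cap L)h(U^+\cap L)$. By the
uniqueness of the triangular decomposition, $A$ is non-scalar.

Let $k=2$, so that $G$ is symplectic or orthogonal. Theorem~\ref{gauss} with $h=1$ gives
$g\in R^-AR^+$ with $A\in L$. We are done unless $A=1$. So let $g=\rho^-\rho^+$ with
$\rho^\pm\in R^\pm$. If $\rho^-=1$, we exchange $E$ and $E'$. Thus we may assume $\rho^-\neq1$.

For $e,e'\in E$, let $\theta e$ be the $V_0$-component of $\rho^-e$, and put
$\beta(e,e')=(\rho^-e,e')$. The form $\beta$ is non-zero. Otherwise $\rho^-e=e+\theta e$ for all
$e\in E$, so that $\theta e$ is singular and hence zero; then $\rho^-$ fixes $E$ and is trivial.
Choose $x\in E$ with $\beta(\cdot,x)\neq0$. Next choose a non-zero $y$, in a complement to $Kx$ in
$E$, such that
$$\theta y=0,\qquad\beta(x,y)=\beta(y,x)=0,\qquad\beta(y,y)=0.$$
This is possible, because the linear conditions leave a space of dimension at least $m-5\geq3$, and
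a quadratic form on such a space has a non-trivial zero.

The map $\rho(v)=v+(v,x)y+(v,y)x$ lies in $R^+$. Write $g'=\rho\rho^-$ in blocks with respect
to~\eqref{witt}, using the indices $E$ and $0$ for the first two summands. The block $A=g'_{EE}$ is
$$e\mapsto e+\beta(e,x)y+\beta(e,y)x.$$
It fixes $y$ and sends $x$ into $x+Ky$, so it is unipotent. Also $A\neq1$, by the choice of $x$. As
$A$ is invertible, $g'\in R^-lR^+$ for an element $l$ preserving~\eqref{witt}. This element acts on
$E$ as $A$, and on $V_0$ as
$$g'_{00}-g'_{0E}A^{-1}g'_{E0}=1-\theta A^{-1}g'_{E0}.$$
For $v\in V_0$ we have $\rho^-v\in V_0\oplus E'$, while $\rho^-y\in y+E'$. Hence
$(\rho^-v,y)=(\rho^-v,\rho^-y)=0$, and so $g'_{E0}v\in Ky$. Since $\theta A^{-1}y=0$, the element $l$
is trivial on $V_0$. Therefore $l=A\in L$, and $\rho g\rho^{-1}=g'\rho^+\rho^{-1}\in R^-AR^+$.
\end{proof}

\begin{theorem}\label{large-rank}
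There is an absolute constant $r_0$ such that $w_1(G)w_2(G)=G$ for every finite simple classical
group $G$ of rank $r\geq r_0$ over $\F_q$ with $\ell\leq q^{r/30}$.
\end{theorem}
\begin{proof}
For $\PSL(r+1,q)$ this follows from Corollary~\ref{linear}. In the other cases, it is enough to
treat a non-central element $g$ of one of the matrix groups above. We have $m\geq r/2$ or $m=r-1$,
and in all cases $k^m\geq q^{r-1}$. So, for $r_0$ large, $m$ is large and $\ell\leq k^{m/29}$. By
Lemma~\ref{levi} and Corollary~\ref{linear},
$$g=(\rho_1B_1)(B_2\rho_2),\qquad\rho_1\in R^-,\quad\rho_2\in R^+,\quad B_i\in w_i(L),$$
where $\chi_{B_1}$ and $\chi_{B_2}$ are asymmetric.

Let $\alpha$ run over the eigenvalues of $B_i$ on $E$. Its eigenvalues on $E'$ are the
$\alpha^{-1}$, or the $\alpha^{-q}$ in the unitary case, and it is trivial on $V_0$. By asymmetry,
these three sets of eigenvalues are disjoint. So an element of $R^\pm$ which commutes with $B_i$
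preserves~\eqref{witt}, and is therefore trivial. By Lemma~\ref{fpf}, $\rho_1B_1$ is conjugate to
$B_1$ and $B_2\rho_2$ is conjugate to $B_2$. This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of Lie type when $q$ is large}

In this section $G=\mathbf G^F$. We call $h\in H$ {\bf regular} if $\alpha(h)\neq1$ for every root
$\alpha$ of $\mathbf G$. Such an element centralises no non-trivial element of $U^\pm$.

\begin{lemma}\label{regular}
Let $G$ have rank $r$, and suppose that $G$ is not a Suzuki group. There is a constant $c(r)$ such
that $w(G)$ contains a regular element of $H$ whenever $q\geq c(r)\ell^4$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be as in Proposition~\ref{split}.

\textbf{Case 1:} $G$ is not a Ree group. Then $\mathbf G$ is a quasi-split group over $\F_q$. Let
$\mathbf S$ be a maximal split torus, with $\mathbf S(\F_q)\leq H$. Every root of $\mathbf G$
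restricts non-trivially to $\mathbf S$. Let $\Sigma$ be the set of relative roots $\beta$ for which
$2\beta$ is not a relative root. By~\cite[Th\'eor\`eme 7.2]{BT}, $\mathbf G$ has a split semisimple
$\F_q$-subgroup with maximal torus $\mathbf S$ and root system $\Sigma$.

Choose $\beta_1,\ldots,\beta_n\in\Sigma$ in turn, each of maximal length among the roots orthogonal
to the earlier ones, until no root is left. For $i<j$, the vectors $\beta_i\pm\beta_j$ are longer
than $\beta_i$ and orthogonal to $\beta_1,\ldots,\beta_{i-1}$, so they are not in $\Sigma$. Hence the
root subgroups of type $A_1$ belonging to the $\beta_j$ commute. We get a homomorphism
$\SL(2,q)^n\to G$, and so
$$h=\beta_1^\vee(\lambda_1)\cdots\beta_n^\vee(\lambda_n)\in w(G)\cap H\qquad
\text{for all }\lambda_1,\ldots,\lambda_n\in\Lambda.$$
For a root $\alpha$ of $\mathbf G$ we have $\alpha(h)=\prod_j\lambda_j^{\langle\alpha,\beta_j^\vee\rangle}$.
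The exponents have absolute value at most $4$. They are not all zero, because the restriction of
$\alpha$ is proportional to an element of $\Sigma$. So $\alpha(h)=1$ for at most $4|\Lambda|^{n-1}$
tuples. A regular $h$ exists once $|\Lambda|$ is more than four times the number of roots.

\textbf{Case 2:} $G={}^2G_2(q)$ or ${}^2F_4(q)$. The first group contains $\PSL(2,q)$, inside the
centraliser of an involution. The second contains $\Sp(4,q)$ (see~\cite{Ma}), and hence
$\SL(2,q)^2$. The diagonal tori of these subgroups have orders $(q-1)/2$ and $(q-1)^2$. The group $H$
has order $q-1$ and $(q-1)^2$ respectively, and its odd part is an abelian Hall subgroup of $G$. By
Wielandt's theorem on nilpotent Hall subgroups, the diagonal tori are conjugate into $H$. So
Proposition~\ref{split} shows that $w(G)$ contains a proportion at least $c_4\ell^{-2}$ of $H$.

Let $\nu$ be the sum of the positive coroots, and let $t$ generate $\F_q^*$. Since $F^2$ is the
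$q$-th power map on the torus, $h=\nu(t)F(\nu(t))$ lies in $H$. For a positive root $\alpha$, the
character $\alpha\circ F$ is a positive root multiplied by a positive integer of size $O(\sqrt q)$.
Hence $\alpha(h)=t^j$ with $0<j=O(\sqrt q)$. It follows that $|\alpha(H)|\geq(q-1)/j$, and that the
non-regular elements form a proportion $O(q^{-1/2})$ of $H$. This is less than $c_4\ell^{-2}$ when
$q/\ell^4$ is large.
\end{proof}
\noindent The Suzuki groups contain no $\SL(2,q)$, and we argue differently for them.
\begin{lemma}\label{suzuki}
Let $G={}^2B_2(q)$. If $q\geq c_5\ell^2$, for a suitable constant $c_5$, then $w_1(G)w_2(G)=G$.
\end{lemma}
\begin{proof}
Write $q=2\theta^2$. By~\cite[Section 13.6]{Ca}, the group $U^+$ consists of the products of root
elements
$$x_a(t')\,x_b(t)\,x_{a+b}(tt'+s')\,x_{2a+b}(s),\qquad s,t\in\F_q,\quad s'=s^\theta,\quad t'=t^\theta.$$
When $s,s',t,t'$ are independent variables, this formula parametrises a maximal unipotent subgroup
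$\mathbf U^+$ of $\mathbf G=\Sp_4(\bar\F_2)$. Conjugating by the longest Weyl group element does the
same for $U^-$ and $\mathbf U^-$. The group $\mathbf G$ is a product of finitely many copies of
$\mathbf U^\pm$. We substitute the resulting parametrisation of $\mathbf G$ for each letter of $w$.
By Borel's theorem, some entry of $w^4-1$ is a non-zero polynomial of degree $O(\ell)$, and this
degree is less than $\theta$ when $c_5$ is large. Putting $s'=s^\theta$ and $t'=t^\theta$ in each
factor sends distinct monomials to distinct monomials, of degree less than $q$ in each variable. So
$w(G)$ contains an element whose fourth power is not $1$. Every element of $G$ has odd order or order
dividing $4$. Hence there are non-trivial elements $x_i\in w_i(G)$ of odd order.

We read the following from Suzuki's character table~\cite{Su}. There are $q+3$ irreducible
characters $\xi$, and $|\xi(x_i)|\leq4$ for all of them. For $g\neq1$ and $\xi\neq1$ we have
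$|\xi(g)|/\xi(1)=O(q^{-3/2})$, except for two characters, for which the ratio is $O(q^{-1})$. Thus
$$\sum_\xi\frac{\xi(x_1)\xi(x_2)\overline{\xi(g)}}{\xi(1)}=1+O(q^{-1/2})\neq0.$$
By the formula of Frobenius, $g$ is a product of conjugates of $x_1$ and $x_2$.
\end{proof}

\begin{theorem}\label{large-q}
For every $r$ there is a constant $c'(r)$ such that $w_1(G)w_2(G)=G$ for every finite simple group
$G$ of Lie type of rank $r$ over $\F_q$ with $q\geq c'(r)\ell^4$.
\end{theorem}
\begin{proof}
By Lemma~\ref{suzuki} we may leave out the Suzuki groups. In $\mathbf G^F$, take regular elements
$h_1,h_2\in H$ which are values of $w_1,w_2$, by Lemma~\ref{regular}. By Theorem~\ref{gauss}, a
non-central element is conjugate to $(u^-h_1)(h_2u^+)$ for some $u^\pm\in U^\pm$. By
Lemma~\ref{fpf}, the two factors are conjugate to $h_1$ and $h_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating groups}

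We use two covering theorems of Larsen and Shalev. For $\sigma\in S_n$, let $n^{e_1+\cdots+e_j}$ be
the number of points lying in cycles of length at most $j$, or $1$ if there are none. Put
$E(\sigma)=\sum_je_j/j$.
\begin{theorem}[Larsen and Shalev]\label{class-squares}
Fix $\epsilon>0$. For all sufficiently large $n$, the conjugacy class of $\sigma\in S_n$ satisfies
$(\sigma^{S_n})^2=A_n$ in each of these cases:
\begin{enumerate}
\item $\sigma$ has at most $n^{1/128}$ cycles, counting fixed points \textup{\cite[Theorem 1.1]{LS1}}.
\item $E(\sigma)\leq1/4-\epsilon$ \textup{\cite{LS2}}.
\end{enumerate}
\end{theorem}
\noindent Since $w(A_n)$ is stable under conjugation by $S_n$, it is enough to find one such cycle
type among the values of both words. For $Q\geq4$, the group $\SL(2,Q)$ is perfect, so it acts on
the $Q+1$ points of the projective line by even permutations.

\begin{theorem}\label{alt-two}
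There is an absolute constant $C$ such that $w_1(A_n)w_2(A_n)=A_n$ for $n\geq\ell^C$.
\end{theorem}
\begin{proof}
Let $Q\geq c_3\ell^{10}$ be a power of $9$. Let $d_1,d_2$ be the divisors given by
Proposition~\ref{order} for $w_1,w_2$, and put $e=(Q-1)/\textup{lcm}(d_1,d_2)$. Each of the two
words has a value $\diag(\lambda,\lambda^{-1})$ with $\lambda$ of order $e$. On the projective line,
such an element has two fixed points, and its other cycles have length $e/\gcd(e,2)$. So the two
values have the same cycle type, with $O(\ell^2)$ cycles.

Starting from $n$, subtract the largest possible number $Q+1$ of this kind, and repeat for as long
as possible. Each $Q$ is used at most nine times, so there are $O(\log n)$ steps. The remainder is
$O(\ell^{10})$. Let the product of the corresponding groups $\SL(2,Q)$ act on the disjoint union of
the projective lines, fixing the remaining points. We obtain values of $w_1$ and $w_2$ in $A_n$ of
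the same cycle type, with $O(\ell^2\log n+\ell^{10})$ cycles. When $C$ is large, $n$ is large and
this number is at most $n^{1/128}$. Apply Theorem~\ref{class-squares}(1).
\end{proof}
\noindent For a single word there are no cycle types to be matched, and we get a linear bound.
\begin{theorem}\label{alt-one}
There is an absolute constant $C$ such that $w(A_n)^2=A_n$ for $n\geq C\ell$.
\end{theorem}
\begin{proof}
By a theorem of Haselgrove~\cite{Has}, every large odd integer is a sum of three asymptotically
equal primes. So, for $C$ large, $n$ or $n-1$ equals $\sum_{i=1}^3(p_i+1)$ with primes
$p_i\geq n/4>7N\ell$. Let $p$ be one of them, and take $\tau$ from Lemma~\ref{curve} over $\F_p$. It
takes each value at most $N\ell$ times, so it takes a value outside $\{0,\pm1,\pm2,\pm\sqrt2\}$. A
matrix with such a trace is semisimple, and has order at least $5$ in $\PSL(2,p)$. On the projective
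line it has at most two fixed points, and its other cycles have length equal to this order.

Putting the three lines together, we get $\sigma\in w(A_n)$ with at most seven fixed points and no
other cycle of length less than $5$. Then $E(\sigma)\leq1/5+\log7/\log n$, and
Theorem~\ref{class-squares}(2) applies.
\end{proof}
\noindent We note that replacing $C\ell$ by $o(\ell)$ here would give a superlinear lower bound for
the length of the laws of $A_n$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of the threshold}\label{threshold}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (2) and (3) are Theorems~\ref{alt-two} and~\ref{alt-one}. For part (1), we may take $r_0>8$ and
$C\geq30$. If $r\geq r_0$, then $G$ is classical and Theorem~\ref{large-rank} applies. If $r<r_0$,
then $q\geq\ell^{C/r_0}$. As $\ell\geq2$, this is at least $c'(r)\ell^4$ when $C$ is large, and
Theorem~\ref{large-q} applies.
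\end{proof}

The following bound for laws is known in sharper forms (see~\cite{Ha,BrT,KT}). We include the usual
argument, since we need it to be uniform in the rank.
\begin{proposition}\label{law}
A finite simple group $G$ of Lie type of rank $r$ over $\F_q$ satisfies a non-trivial law of length
$q^{O(r)}$.
\end{proposition}
\begin{proof}
The group $G$ is a section of $\GL(n,q^6)$ with $n=O(r)$. An element $g$ of this group has order
less than $q^{6n}$, as it is a unit of the algebra $\F_{q^6}[g]$. Let $J$ be the least power of $2$
with $J\geq q^{6n}$. The words $u_j=y^jx^jy^{-j}$, for $1\leq j\leq J$, freely generate a free
group. Replace them by the commutators of consecutive pairs, and repeat until one word is left. This
word is non-trivial and has length at most $3J^3$. It vanishes whenever one of the $u_j$ does, so it
is a law of $G$.
\end{proof}

Thus, in a simple group of Lie type, the conclusion of Theorem~\ref{main} holds for all words of
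length at most $q^{r/C}$, and fails for some words of length $q^{O(r)}$. We finish by expressing this
in terms of the order of the group.
\begin{corollary}
Let $T(\ell)$ be the least integer such that $w_1(G)w_2(G)=G$ for all non-trivial words of length at
most $\ell$ and all finite simple groups $G$ of Lie type with $|G|\geq T(\ell)$. There are absolute
constants $c,C>0$ such that, for all large $\ell$,
$$\ell^{\,c\log\ell}\leq T(\ell)\leq\ell^{\,C\log\ell}.$$
For an arbitrary non-abelian finite simple group, it is enough that $|G|\geq\exp(\ell^C)$. When
$w_1=w_2$, it is enough that $|G|\geq\ell^{C\ell}$.
\end{corollary}
\begin{proof}
If the equality fails in a group of Lie type, then $q^r=\ell^{O(1)}$ by Theorem~\ref{main}. Hence
$r=O(\log\ell)$ and $|G|=q^{O(r^2)}=\ell^{O(\log\ell)}$. On the other hand, Proposition~\ref{law}
shows that $\PSL(n,2)$ has a law of length at most $\ell$ when $n=\lfloor c_6\log\ell\rfloor$, for a
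suitable constant $c_6$. This group has order at least $2^{n(n-1)/2}$, which gives the lower bound.
The last two statements follow from parts (2) and (3) of Theorem~\ref{main} and the classification
of finite simple groups, on enlarging $C$ to exclude the finitely many remaining groups.
\end{proof}

\end{document}
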